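\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Simultaneous Bases for Twisted Cohomology\\ and Likelihood Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Matsubara-Heo and Telen showed that, for sufficiently generic exponents, a basis of the likelihood quotient of a very affine variety is a basis of its twisted cohomology for almost all values of a degeneration parameter. We find the necessary and sufficient condition on the exponents, and we show that suitable representatives work for every nonresonant value of the parameter. We construct a single basis for both spaces, polynomial in the exponents, and determine exactly where it fails. For complements of plane curves we obtain a basis that does not depend on the exponents at all.
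\end{abstract}

\section{Introduction}

Let $X\subset(\C^*)^m$ be a smooth very affine variety, by which we mean a smooth irreducible closed subvariety of the torus. We write $n\geq 1$ for its dimension and $\chi=(-1)^n\chi(X)$ for its signed Euler characteristic. A vector of exponents $u\in\C^m$ defines a \emph{likelihood function} $z^u=z_1^{u_1}\cdots z_m^{u_m}$ and a regular one-form $\omega_u=\sum_j u_j\,{\rm dlog}\,z_j$ on $X$. Euler integrals in statistics and physics lead to the case
\begin{equation}\label{eq:complement}
X=(\C^*)^n\setminus V(f_1\cdots f_\ell),\qquad z=(f_1^{-1},\dots,f_\ell^{-1},x_1,\dots,x_n),\qquad u=(s,\nu),
\end{equation}
where the $f_i$ are Laurent polynomials. We study the family of vector spaces
\[
H^n(u,\delta)\,=\,\Omega^n(X)\,/\,(\delta\,\dd+\omega_u\wedge)\,\Omega^{n-1}(X),\qquad (u,\delta)\in\C^{m+1}.
\]
For $\delta\neq0$ this is the \emph{twisted cohomology} $H^n(X,\omega_u/\delta)$. For $\delta=0$ it is the \emph{likelihood quotient} $Q_u$. In the case \eqref{eq:complement}, the volume form of the torus identifies $Q_u$ with the coordinate ring $\cO(X)/I$ of the critical points of $z^u$. For general $u$, both $Q_u$ and $H^n(X,\omega_u)$ have dimension $\chi$ \cite{AFST,Huh}.

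Matsubara-Heo and Telen \cite{MT} proved two theorems which carry bases from $\delta=0$ to $\delta\ne0$, for $X$ as in \eqref{eq:complement}. The first works over the field $K=\C(u)$. A basis of the likelihood quotient consisting of \emph{constant} forms, i.e.\ elements of $\Omega^n(X)$, is a basis of cohomology \cite[Theorem 1.2]{MT}. The second fixes a generic $u\in\C^m$ for which there are $\chi$ nondegenerate critical points, and the critical values of $\log z^u$ have distinct real parts and distinct imaginary parts. Forms which represent a basis of $Q_u$ then represent a basis of $H^n(X,\omega_u/\delta)$ for almost all $\delta$ \cite[Theorem 1.3]{MT}. The exceptional set is not described, and it may contain $\delta=1$, the value that matters for integrals \cite[Example 4.8]{MT}. This paper gives sharp versions of both theorems.

Fix a smooth projective compactification $\bar X$ whose boundary $D=\bigcup_i D_i$ is a simple normal crossing divisor, and put $D_i^\circ=D_i\setminus\bigcup_{j\ne i}D_j$. The residue of $\omega_u$ along $D_i$ is the integral linear form
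\[
\rho_i(u)=\sum_{j=1}^m u_j\,{\rm ord}_{D_i}(z_j).
\]
It is nonzero because $X$ is closed in the torus. Let $c_i\geq1$ be the greatest common divisor of its coefficients. As in \cite{MT}, we call $u$ \emph{generic} if no $\rho_i(u)$ is an integer. Given any $u$, we call $\delta\in\C\setminus\{0\}$ \emph{admissible} if no $\rho_i(u)/\delta$ is a positive integer. We write $Q_u^{\rm iso}$ for the direct summand of $Q_u$ supported at the isolated critical points.

\begin{theorem}\label{thm:fixed}
Let $u\in\C^m$ be arbitrary. There is a subspace $\mathcal B\subset\Omega^n(X)$ which maps onto $Q_u^{\rm iso}$, and which maps isomorphically onto $H^n(X,\omega_u/\delta)$ for every admissible $\delta$. Moreover, if $\chi>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\sum_{i\,:\,\rho_i(u)=0}c_i\,\chi(D_i^\circ)=0$.
\item[(b)] $\dim Q_u=\chi$.
\item[(c)] Every basis of $Q_u$ has representatives in $\Omega^n(X)$ which form a basis of $H^n(X,\omega_u/\delta)$ for all admissible $\delta$.
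\item[(d)] Any representatives of any basis of $Q_u$ form a basis of $H^n(X,\omega_u/\delta)$ for all but finitely many admissible $\delta$.
\item[(e)] Some representatives of some basis of $Q_u$ form a basis of $H^n(X,\omega_u/\delta)$ for some $\delta\neq0$.
\end{enumerate}
\end{theorem}

Thus (a) is the exact hypothesis for \cite[Theorem 1.3]{MT}, and nothing needs to be assumed about Hessians or critical values. If $u$ is generic, the sum in (a) is empty and $\delta=1$ is admissible, so (c) gives a basis of $H^n(X,\omega_u)$ itself. The exponents for which critical points leave $X$ were described under additional hypotheses on $X$ by Sattelberger and van der Veer \cite{SV}, and for toric models by Goertz, Sturmfels and Telen \cite{GST}.

Our second result lets $u$ vary. The \emph{resonance hyperplanes} are the affine hyperplanes $H=\{\rho_i=k\}\subset\C^m$ with $k\in\Z$. The homogeneous equation $\lambda_H=\rho_i-k\delta$ is determined by $H$ up to a scalar. For generic $\alpha\in\Q^m$ we set
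\begin{equation}\label{eq:mu}
\mu_\alpha(H)\,=\,(-1)^{n-1}\sum_i\chi(D_i^\circ),
\end{equation}
where the sum is over all $i$ such that $\rho_i$ is constant on $H$, with value an integer greater than $\rho_i(\alpha)$. This number depends only on the side of $H\cap\R^m$ on which $\alpha$ lies. Let $\cE_\alpha$ be the set of $H$ with $\mu_\alpha(H)\neq0$. The members of $\cE=\bigcup_\alpha\cE_\alpha$ are the \emph{essential hyperplanes}. The set $\cE$ is invariant under translation by $\Z^m$.

\begin{theorem}\label{thm:universal}
Let $\chi>0$ and let $\alpha\in\Q^m$ be generic. There are $\beta_1,\dots,\beta_\chi\in\Omega^n(X)[u,\delta]$, homogeneous of degree at most $n$ in $(u,\delta)$, with the following property. At a point $(u,\delta)\in\C^{m+1}$ they specialize to a basis of $H^n(u,\delta)$ if and only if $\lambda_H(u,\delta)\neq0$ for all $H\in\cE_\alpha$.
\end{theorem}

In particular, one list of forms gives a basis of $H^n(X,\omega_u)$ for every generic $u$, and a basis of $Q_u$ whenever $\dim Q_u=\chi$. Both theorems of \cite{MT} follow by taking a determinant (Corollary \ref{cor:det}). No choice of basis can avoid the essential hyperplanes (Proposition \ref{prop:optimal}), but each resonant stratum has a polynomial basis of its own (Corollary \ref{cor:strata}).

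The closest earlier result is due to Sabbah \cite[Th\'eor\`eme 0.6]{Sab}. A holonomic system of difference equations has a basis over the field of rational functions in which its shift matrices have poles only along hyperplanes; see \cite{SS} for the role of this fact in physics. The existence of a basis at $\delta=1$ which is valid off \emph{some} periodic arrangement should be credited to that paper. Theorem \ref{thm:universal} supplies the exact arrangement, the degree bound, and the extension to $\delta=0$. Euler characteristics as in \eqref{eq:mu} already occur in the determinant formulas of Loeser and Sabbah \cite{LS}.

One would like the $\beta_j$ to be constant. Bases of this kind are known for Newton nondegenerate polynomials \cite{AS} and, up to linear factors in $u$, for hyperplane arrangements \cite{FT}. Our third result allows arbitrary singularities.

\begin{theorem}\label{thm:constant}
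Let $X$ be as in \eqref{eq:complement}, with $\chi>0$. For suitable $\alpha$, the forms in Theorem \ref{thm:universal} can be chosen independent of $\nu$ and of degree at most $n-1$ in $(s,\delta)$. If $n\leq2$, there are constant forms $b_1,\dots,b_\chi\in\Omega^n(X)$ which are a basis of $H^n(u,\delta)$ whenever $\lambda_H(u,\delta)\neq0$ for all $H\in\cE$.
\end{theorem}

We do not know whether the last statement holds for $n\geq3$.

Section \ref{sec:log} sets up logarithmic de Rham complexes over $\C[u,\delta]$. In Section \ref{sec:free} we use Hodge theory to show that their cohomology is free for well chosen pole orders. Section \ref{sec:essential} proves Theorem \ref{thm:universal} and draws consequences for likelihood quotients and contiguity matrices. Section \ref{sec:constant} proves Theorems \ref{thm:fixed} and \ref{thm:constant}, and Section \ref{sec:examples} contains two examples.

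\section{Logarithmic de Rham complexes}\label{sec:log}

Let $S=\C[u_1,\dots,u_m,\delta]$ with its standard grading, and let $\nabla=\delta\,\dd+\omega_u\wedge$. For an $S$-algebra $A$ we write $H^k(X_A)$ for the cohomology of $(\Omega^\bullet(X)\otimes_\C A,\nabla)$, and we set $M=H^n(X_S)$. Top cohomology is a cokernel, so $H^n(X_A)=M\otimes_SA$. A point $\xi=(u,\delta)\in\C^{m+1}$ defines an $S$-algebra $\C_\xi$, and $M\otimes_S\C_\xi=H^n(u,\delta)$. We write $M_\xi$ for the localization of $M$ at $\xi$.

For an integral divisor $E=\sum_ie_iD_i$, put $\Omega^p_E=\Omega^p_{\bar X}(\log D)\otimes\cO_{\bar X}(E)$. Fix a finite affine open cover of $\bar X$, and let $K_E$ be the total \v Cech complex of $(\Omega_E^\bullet\otimes_\C S,\nabla)$. It is a bounded complex of free $S$-modules, and $K_E\otimes_SA$ computes the hypercohomology of $\Omega_E^\bullet\otimes_\C A$. The union $K_\infty=\bigcup_EK_E$ is the \v Cech--de Rham complex of an affine cover of the affine variety $X$. Hence $H^k(K_\infty\otimes_SA)=H^k(X_A)$.

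We give a cochain with values in $p$-forms and coefficients in $S_j$ the \emph{weight} $j+n-p$. Both differentials preserve weights. On $\Omega^n(X)\otimes S$ the weight is the degree in $(u,\delta)$, and the weight zero part of $M$ is $\Omega^n(X)$.

\begin{lemma}\label{lem:model}
The complex $K_E$ is homotopy equivalent, $S$-linearly and preserving weights, to a complex $P_E$ with terms
\[
P_E^k=\bigoplus_{p+q=k}H^q(\bar X,\Omega_E^p)\otimes_\C S .
\]
Moreover, $\sum_k(-1)^k\,{\rm rank}\,P_E^k=\chi(X)$.
\end{lemma}

\begin{proof}
For each $p$, choose a $\C$-linear deformation retraction of the \v Cech complex of $\Omega_E^p$ onto its cohomology, and extend it $S$-linearly. Regard $\nabla$ as a perturbation of the \v Cech differential. It raises $p$, while the homotopy preserves $p$. So the homological perturbation lemma \cite{Cra} applies, all its series are finite, and it yields $P_E$.

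Let $\mathcal T$ be the dual of $\Omega^1_{\bar X}(\log D)$. We have $\sum_p(-1)^p{\rm ch}(\wedge^p\mathcal T^\vee)=c_n(\mathcal T)\,{\rm td}(\mathcal T)^{-1}$. By Hirzebruch--Riemann--Roch, $\sum_p(-1)^p\chi(\bar X,\Omega^p_E)=\int_{\bar X} c_n(\mathcal T)$, whatever the twisting line bundle is. This integral is $\chi(X)$ by the logarithmic Gauss--Bonnet formula.
\end{proof}

Next we record the effect of raising one pole order.

\begin{lemma}\label{lem:step}
Let $E=\sum_ie_iD_i$, fix $i$, and put $\lambda=\rho_i-e_i\delta$ and $K'=K_E/K_{E-D_i}$. For every $S$-algebra $A$, the cohomology of $K'\otimes_SA$ is annihilated by $\lambda$. At the prime ideal $(\lambda)\subset S$ we have
\[
\sum_k(-1)^{n-k}\,{\rm length}\,H^k(K')_{(\lambda)}\,=\,(-1)^{n-1}\chi(D_i^\circ).
\]
\end{lemma}

\begin{proof}
The complex $K'$ is the \v Cech complex of $\Omega^\bullet_E|_{D_i}\otimes S$. Let $\cC^p$ be the sheaf of $p$-forms on $D_i$ with logarithmic poles along $D_i\setminus D_i^\circ$, twisted by $\cO_{\bar X}(E)|_{D_i}$. Choose $v\in\C^m$ with $\rho_i(v)=1$. The closed form $\theta=\omega_v$ has residue one along $D_i$, so it splits the residue sequence:
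\[
\Omega^p_E|_{D_i}=\cC^p\oplus\theta\wedge\cC^{p-1}.
\]
The operator $\nabla'=\nabla-\lambda\,\theta\wedge$ has square zero, and its residue on $\cO_{\bar X}(E)$ along $D_i$ vanishes. It therefore preserves $\cC^\bullet\otimes S$. For sections $\phi,\psi$ of $\cC^\bullet\otimes S$ we get
\[
\nabla(\phi+\theta\wedge\psi)=\nabla'\phi+\theta\wedge(\lambda\phi-\nabla'\psi).
\]
Let $C$ be the \v Cech complex of $(\cC^\bullet\otimes S,\nabla')$. The formula says that $K'[1]$ is the cone of multiplication by $\lambda$ on $C$. This proves the first claim. It also shows that $K'$ is quasi-isomorphic to $(C/\lambda C)[-1]$. The proof of Lemma \ref{lem:model} applies to $C$, so over the fraction field of $S/(\lambda)$ the complex $C$ has Euler characteristic $\chi(D_i^\circ)$. This gives the second claim.
\end{proof}

The inclusions $K_{E-D_i}\subset K_E$ are split in each degree, so they remain injective after any base change. Passing to the union gives the following standard fact; compare \cite[2.9]{EV} and \cite[Section 3]{MT}.

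\begin{corollary}\label{cor:compare}
Suppose that $\rho_i-k\delta$ is invertible in the $S$-algebra $A$ for all $i$ and all integers $k>e_i$. Then $H^\bullet(K_E\otimes_SA)\to H^\bullet(X_A)$ is an isomorphism.
\end{corollary}

\section{Degeneration and free lattices}\label{sec:free}

A \emph{flat} is a nonempty intersection $\Lambda$ of resonance hyperplanes. We allow $\Lambda=\C^m$. The \emph{stratum} $\Lambda^\circ$ consists of the points of $\Lambda$ which lie on no smaller flat. Flats are defined over $\Q$ and form a locally finite family, so each stratum has rational points. Let $S_\Lambda$ be the coordinate ring of the linear span of $\Lambda\times\{1\}$ in $\C^{m+1}$. For $\alpha\in\Q^m$ we set
\[
E(\alpha)=\sum_i\lfloor\rho_i(\alpha)\rfloor D_i,\qquad F_\alpha=H^n(K_{E(\alpha)}).
\]
These divisors are locally constant along each stratum. This observation underlies Budur's decomposition of the space of unitary local systems into polytopes \cite{Bud}. For related lattices in holonomic $D$-modules, see the work of Davis and Yang on Sabbah's multivariate $V$-filtration \cite{DY}.

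\begin{theorem}\label{thm:free}
Let $\Lambda$ be a flat and $\alpha\in\Lambda^\circ\cap\Q^m$. The differential of $P_{E(\alpha)}\otimes_SS_\Lambda$ is zero. Hence, for every $S_\Lambda$-algebra $A$, and compatibly with base change,
\[
H^k(K_{E(\alpha)}\otimes_SA)\,\simeq\,\bigoplus_{p+q=k}H^q(\bar X,\Omega^p_{E(\alpha)})\otimes_\C A .
\]
\end{theorem}

The proof needs one result from Hodge theory, which goes back to Deligne. See \cite[Theorem 3.2]{EV}, or \cite{Tim} for all unitary local systems.

\begin{lemma}\label{lem:hodge}
Let $\mathcal L$ be a line bundle on $\bar X$ with an integrable connection which has logarithmic poles along $D$, finite monodromy on $X$, and all residues in $[0,1)$. The spectral sequence
\[
E_1^{p,q}=H^q(\bar X,\Omega^p_{\bar X}(\log D)\otimes\mathcal L)\ \Longrightarrow\ \HH^{p+q}(\bar X,\Omega^\bullet_{\bar X}(\log D)\otimes\mathcal L)
\]
degenerates at $E_1$.
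\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:free}]
If $\rho_i(\alpha)$ is an integer, then $\rho_i$ is constant on $\Lambda$. So $E(\alpha')=E(\alpha)$ for all $\alpha'\in\Lambda\cap\Q^m$ close to $\alpha$. For such $\alpha'$, the connection $\dd+\omega_{\alpha'}$ on $\cO_{\bar X}(E(\alpha))$ has finite monodromy and residues $\rho_i(\alpha')-\lfloor\rho_i(\alpha')\rfloor\in[0,1)$. By Lemma \ref{lem:hodge}, the cohomology groups of $P_{E(\alpha)}\otimes_S\C_{(\alpha',1)}$ have the same dimensions as its terms. Thus the differential of $P_{E(\alpha)}$ vanishes at $(\alpha',1)$.

In homogeneous bases, the entries of this differential are homogeneous polynomials. The points $\alpha'$ are Zariski dense in $\Lambda$, so the entries vanish on the linear span of $\Lambda\times\{1\}$.
\end{proof}

\begin{corollary}\label{cor:strata}
For each flat $\Lambda$ there are homogeneous elements of $\Omega^n(X)[u,\delta]$, of degree at most $n$, which specialize at $\delta=1$ to a basis of $H^n(X,\omega_u)$ for every $u\in\Lambda^\circ$.
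\end{corollary}

\begin{proof}
Choose $\alpha\in\Lambda^\circ\cap\Q^m$. If $u\in\Lambda^\circ$ and $\rho_i(u)\in\Z$, then $\rho_i(u)=\rho_i(\alpha)$. So Corollary \ref{cor:compare} applies to $E(\alpha)$ and $A=\C_{(u,1)}$. By Theorem \ref{thm:free}, it suffices to take bases of the spaces $H^q(\bar X,\Omega^{n-q}_{E(\alpha)})$, which have weight $q\le n$, and to represent their images in $H^n(X_{S_\Lambda})$ by homogeneous forms.
\end{proof}

The strata cover $\C^m$, so this treats all exponents. The resulting statement about dimensions belongs to the known structure theory of cohomology jump loci \cite{Ara,BW}. Our interest is in the bases. For the open stratum we can say more.

\begin{corollary}\label{cor:generic}
Let $\alpha\in\Q^m$ be generic. Then $P_{E(\alpha)}$ is concentrated in degree $n$. The graded $S$-module $F_\alpha$ is free of rank $\chi$, with $\dim H^q(\bar X,\Omega^{n-q}_{E(\alpha)})$ generators of weight $q$ for $0\le q\le n$. The map $F_\alpha\to M$ is injective, and its cokernel is a torsion module.
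\end{corollary}

\begin{proof}
By Theorem \ref{thm:free} and Corollary \ref{cor:compare}, the rank of $P^k_{E(\alpha)}$ is $\dim H^k(X,\omega_\alpha)$. This is zero for $k>n$. Since $E(-\alpha)=-E(\alpha)-D$, Serre duality identifies $H^q(\bar X,\Omega^p_{E(\alpha)})$ with the dual of $H^{n-q}(\bar X,\Omega^{n-p}_{E(-\alpha)})$. As $-\alpha$ is generic too, the rank is also zero for $k<n$. Lemma \ref{lem:model} gives the rank for $k=n$. Finally, $F_\alpha\to M$ is an isomorphism over the fraction field of $S$, by Corollary \ref{cor:compare}.
\end{proof}

From now on we regard $F_\alpha$ as a submodule of $M$. \emph{The forms $\beta_1,\dots,\beta_\chi$ of Theorem \ref{thm:universal} are homogeneous representatives of a homogeneous basis of $F_\alpha$.}

\section{Essential hyperplanes}\label{sec:essential}

Throughout this section, $\chi>0$ and $\alpha\in\Q^m$ is generic. To prove Theorem \ref{thm:universal} we must find out where $F_\alpha$ differs from $M$. We use four lemmas. The first reduces the question to codimension one.

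\begin{lemma}\label{lem:torsionfree}
We have $H^k(X_S)=0$ for $k\neq n$, and $M$ is a torsion-free $S$-module. If $\xi=(u,\delta)$ is a point with $\delta\neq0$, then $M_\xi$ is finitely generated, and $\chi\leq\dim H^n(u,\delta)<\infty$.
\end{lemma}

\begin{proof}
Let $\mathfrak X\subset X\times\C^m$ be the subscheme defined by $\omega_u(x)=0$. The forms ${\rm dlog}\,z_j$ generate $\Omega^1_X$, so $\mathfrak X$ is a vector bundle of rank $m-n$ over $X$. In particular, it is integral and has codimension $n$. Modulo $\delta$, the complex $\Omega^\bullet(X)\otimes S$ is the Koszul complex of the regular section which defines $\mathfrak X$. Its cohomology vanishes in degrees $k<n$, and $M/\delta M$ is the module of sections of a line bundle on $\mathfrak X$. By the long exact sequence, multiplication by $\delta$ is surjective on $H^k(X_S)$ for $k<n$, and injective on $M$. Weights are nonnegative and $\delta$ raises them, so $H^k(X_S)=0$ for $k<n$.

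If no $\rho_i(u)$ vanishes, Corollaries \ref{cor:compare} and \ref{cor:generic} give $\dim Q_u=\chi>0$. Hence $\mathfrak X\to\C^m$ is dominant, and $M/\delta M$ is torsion-free over $\C[u]$. Suppose $g\phi=0$ with $0\neq g\in S$ and $0\neq\phi\in M$. Since $\delta$ is injective on $M$ and $\bigcap_j\delta^jM=0$, we may cancel powers of $\delta$ and assume $g\notin\delta S$ and $\phi\notin\delta M$. Reducing modulo $\delta$ gives a contradiction.

If $\delta\neq0$ at $\xi$, then Corollary \ref{cor:compare} applies to the local ring $S_\xi$ once all $e_i$ are large. So $M_\xi=H^n(P_E)_\xi$ is finitely generated. It has rank $\chi$, and the last claim follows from Nakayama's lemma.
\end{proof}

\begin{lemma}\label{lem:length}
For each resonance hyperplane $H$, the length of $M/F_\alpha$ at the prime $(\lambda_H)$ is $\mu_\alpha(H)$. In particular $\mu_\alpha(H)\geq0$. At every other prime of height one, $M/F_\alpha$ vanishes.
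\end{lemma}

\begin{proof}
Let $\mathfrak p\subset S$ be a prime of height one. For each $i$, at most one of the forms $\rho_i-k\delta$ lies in $\mathfrak p$. Hence, for sufficiently large $E\geq E(\alpha)$, the map $K_E\to K_\infty$ is a quasi-isomorphism at $\mathfrak p$. By Corollary \ref{cor:generic} and Lemma \ref{lem:torsionfree}, the only cohomology of $K_E/K_{E(\alpha)}$ at $\mathfrak p$ is $(M/F_\alpha)_{\mathfrak p}$, in degree $n$.

Now go from $E(\alpha)$ to $E$ by adding one component at a time, and apply Lemma \ref{lem:step}. A step contributes $(-1)^{n-1}\chi(D_i^\circ)$ to the length if it raises the coefficient of $D_i$ to an integer $k$ with $\mathfrak p=(\rho_i-k\delta)$. The other steps contribute zero. The integers $k$ which occur are greater than $\rho_i(\alpha)$, and we obtain \eqref{eq:mu}.
\end{proof}

\begin{lemma}\label{lem:wall}
Let $H$ be a resonance hyperplane and $\alpha_0\in H^\circ\cap\Q^m$. Then $P_{E(\alpha_0)}$ is concentrated in degree $n$, and $F_{\alpha_0}$ is a free submodule of $M$ of rank $\chi$. If $\alpha'\in\Q^m$ is generic and close to $\alpha_0$, then $F_{\alpha'}\subset F_{\alpha_0}$, and the determinant of this inclusion vanishes to order $\mu_{\alpha'}(H)$ along $\lambda_H=0$.
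\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of the discrete valuation ring $S_{(\lambda_H)}$. Corollary \ref{cor:compare} applies to $E(\alpha_0)$, both for $A=S_{(\lambda_H)}$ and for $A=\kappa$. By Lemma \ref{lem:torsionfree}, the complex $\Omega^\bullet(X)\otimes S$ is a free resolution of $M$, and $M_{(\lambda_H)}$ is flat. Theorem \ref{thm:free} for $\Lambda=H$ now gives
\[
{\rm rank}\,P^k_{E(\alpha_0)}=\dim_\kappa H^k(X_\kappa)=\dim_\kappa{\rm Tor}^S_{n-k}(M,\kappa)=0\qquad\text{for }k\neq n.
\]
So $F_{\alpha_0}$ is free of rank $\chi$. Its map to $M$ is an isomorphism at $(\lambda_H)$, hence injective. For $\alpha'$ close to $\alpha_0$ we have $E(\alpha')\leq E(\alpha_0)$, which gives the inclusion. The order of its determinant is the length of $F_{\alpha_0}/F_{\alpha'}$ at $(\lambda_H)$, and this is $\mu_{\alpha'}(H)$ by Lemma \ref{lem:length}.
\end{proof}

\begin{lemma}\label{lem:span}
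If $Q_u$ is finite dimensional, then $F_\alpha\otimes_S\C_{(u,0)}\to Q_u$ is surjective. In particular, $\dim Q_u\leq\chi$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:generic}, this map is the restriction from $\bar X$ to $X$ on the $n$-th hypercohomology of $(\Omega^\bullet_{E(\alpha)},\omega_u\wedge)$. The zero set $Z\subset X$ of $\omega_u$ is finite, so $X$ and $\bar X\setminus Z$ form an open cover of $\bar X$. The complex is exact on their intersection $X\setminus Z$. The Mayer--Vietoris sequence shows that the restriction is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let $B_\alpha=S[\lambda_H^{-1}:H\in\cE_\alpha]$. This is a normal Noetherian domain. By Lemma \ref{lem:length}, the free module $F_\alpha\otimes_SB_\alpha$ and the torsion-free module $M\otimes_SB_\alpha$ agree at every prime of height one. A finite free module over a normal domain is the intersection of its localizations at these primes. Therefore
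\begin{equation}\label{eq:free}
M\otimes_SB_\alpha\,=\,B_\alpha\beta_1\oplus\cdots\oplus B_\alpha\beta_\chi .
\end{equation}
If $\lambda_H(\xi)\neq0$ for all $H\in\cE_\alpha$, then $\C_\xi$ is a $B_\alpha$-algebra, and the $\beta_j$ give a basis at $\xi$.

Conversely, suppose that the $\beta_j$ give a basis at $\xi=(u,\delta)$, and let $H$ be a resonance hyperplane with $\lambda_H(\xi)=0$. We must show that $\mu_\alpha(H)=0$. If $\delta\neq0$, Lemma \ref{lem:torsionfree} and Nakayama's lemma give $(M/F_\alpha)_\xi=0$. Localizing further at $(\lambda_H)$, we get $\mu_\alpha(H)=0$ from Lemma \ref{lem:length}.

If $\delta=0$, we only use that $\dim Q_u=\chi$. Choose $\alpha_0$ and $\alpha'$ as in Lemma \ref{lem:wall}, with $\alpha'$ on the same side of $H$ as $\alpha$. By Lemma \ref{lem:span}, the composition
\[
F_{\alpha'}\otimes_S\C_\xi\longrightarrow F_{\alpha_0}\otimes_S\C_\xi\longrightarrow Q_u
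\]
is surjective. All three spaces have dimension $\chi$, so the determinant of $F_{\alpha'}\subset F_{\alpha_0}$ is nonzero at $\xi$. It is thus not divisible by $\lambda_H$, and $\mu_\alpha(H)=\mu_{\alpha'}(H)=0$.
\end{proof}

\begin{corollary}\label{cor:count}
For $u\in\C^m$, the following three conditions are equivalent: $\dim Q_u=\chi$; $\lambda_H(u,0)\neq0$ for all $H\in\cE_\alpha$; and $\sum_{i:\rho_i(u)=0}c_i\,\chi(D_i^\circ)=0$.
\end{corollary}

\begin{proof}
The equivalence of the first two conditions was shown in the preceding proof. Each resonance hyperplane can be written uniquely as $H=\{\rho=t\}$, with $\rho$ a primitive integral linear form and $t>\rho(\alpha)$. Then
\begin{equation}\label{eq:periodic}
\mu_\alpha(H)=(-1)^{n-1}\sum_{i\,:\,\rho_i=c_i\rho,\ c_it\in\Z}\chi(D_i^\circ).
\end{equation}
The right hand side has period one in $t$, and it is nonnegative by Lemma \ref{lem:length}. Its sum over one period is $w(\rho)=(-1)^{n-1}\sum_{\rho_i=c_i\rho}c_i\,\chi(D_i^\circ)$. So $w(\rho)\geq0$, with strict inequality exactly when $\cE_\alpha$ contains a hyperplane $\{\rho=t\}$ with $t>\rho(\alpha)$. Since $\lambda_H(u,0)=0$ means $\rho(u)=0$, the second condition says that $\sum_{\rho(u)=0}w(\rho)=0$. This is the third condition.
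\end{proof}

For any other candidate basis, a single polynomial governs both ends of the degeneration.

\begin{corollary}\label{cor:det}
Let $b_1,\dots,b_\chi\in\Omega^n(X)[u,\delta]$ be homogeneous, for instance constant. There is a homogeneous polynomial $\Delta\in S$ with the following property. For any field $A$ which is a $B_\alpha$-algebra, the $b_j$ are a basis of $H^n(X_A)$ if and only if $\Delta\neq0$ in $A$.
\end{corollary}

\begin{proof}
Expand the $b_j$ in the basis \eqref{eq:free}, and let $\Delta$ be the numerator of the determinant.
\end{proof}

Taking $A=K$, once with $\delta=0$ and once with $\delta=1$, recovers \cite[Theorem 1.2]{MT}: a homogeneous polynomial with $\Delta(u,0)\not\equiv0$ satisfies $\Delta(u,1)\not\equiv0$. We now show that the hyperplanes in Theorem \ref{thm:universal} are not an artefact of our basis.

\begin{proposition}\label{prop:optimal}
Let $\Gamma\subset\Omega^n(X)[u,\delta]$ be finite. For all but finitely many $H\in\cE_\alpha$, there is no $u\in H$ for which $\Gamma$ spans $H^n(u,1)$. Consequently, the complement of the essential hyperplanes is the largest $\Z^m$-invariant subset of $\C^m$ on which one polynomial family of forms can be a basis of $H^n(X,\omega_u)$.
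\end{proposition}

\begin{proof}
Choose $0\neq g\in S$ with $g\,\Gamma\subset F_\alpha$ in $M$. Suppose that $\Gamma$ spans $H^n(u,1)$ for some $u\in H$, where $H\in\cE_\alpha$. By Nakayama's lemma, $\Gamma$ generates $M_{(u,1)}$, and hence $M_{(\lambda_H)}$. So $g$ annihilates the nonzero module $(M/F_\alpha)_{(\lambda_H)}$, and $\lambda_H$ divides $g$. This proves the first claim. By \eqref{eq:periodic}, every essential hyperplane has infinitely many integral translates in $\cE_\alpha$. Together with Theorem \ref{thm:universal}, this gives the second claim.
\end{proof}

We end the section with the shift operators of \cite{MT}. For $a\in\Z^m$, the formula $\sigma^a\phi=z^a\,\phi(u+\delta a,\delta)$ defines a semilinear automorphism of $K_\infty$ which preserves weights. It takes $K_{E(\gamma)}$ onto $K_{E(\gamma-a)}$ for any $\gamma\in\Q^m$. Thus, for the submodules of $M$ in Corollary \ref{cor:generic} and Lemma \ref{lem:wall},
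\begin{equation}\label{eq:shift}
\sigma^aF_\gamma=F_{\gamma-a}.
\end{equation}

\begin{remark}
By \eqref{eq:shift}, the contiguity matrix of $\sigma^a$ in the basis $\beta$ expresses a basis of $F_{\alpha-a}$ in terms of a basis of $F_\alpha$. Compare both with $K_E$ for $E=\max(E(\alpha),E(\alpha-a))$, using Lemma \ref{lem:step}. This shows that the denominators of the matrix are products of forms $\lambda_H$, with $H$ separating $\alpha$ from $\alpha-a$. By \eqref{eq:free}, only $H\in\cE_\alpha$ occur. By Lemma \ref{lem:length}, the determinant is a nonzero constant times $\prod_H\lambda_H^{\mu_{\alpha-a}(H)-\mu_\alpha(H)}$, a formula of the type found in \cite{LS}.
\end{remark}

\section{Constant bases}\label{sec:constant}

\subsection{Fixed exponents}

Fix $u\in\C^m$. This makes $\C[\delta]$ an $S$-algebra. Let $N=M\otimes_S\C[\delta]$, and let $\bar N$ be the quotient of $N$ by its torsion submodule. The next lemma removes the dependence on $\delta$ from a set of generators.

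\begin{lemma}\label{lem:line}
Let $V\subset\Omega^n(X)$ be finite dimensional. The $\C[\delta]$-submodule of $\bar N$ generated by $V$ has a basis represented by elements of $\Omega^n(X)$.
\end{lemma}

\begin{proof}
On $\PP^1$, with coordinates $(\varepsilon:\delta)$, consider the map of quasi-coherent sheaves
\[
\delta\,\dd+\varepsilon\,\omega_u\wedge\ :\ \Omega^{n-1}(X)\otimes\cO_{\PP^1}(-1)\longrightarrow\Omega^n(X)\otimes\cO_{\PP^1}.
\]
Let $\mathcal N$ be its cokernel modulo torsion. On the chart $\varepsilon=1$ this is $\bar N$. The kernel of $\Omega^n(X)\otimes\cO_{\PP^1}\to\mathcal N$ is an extension of a torsion sheaf by a quotient of a direct sum of copies of $\cO_{\PP^1}(-1)$. Its first cohomology therefore vanishes, and every global section of $\mathcal N$ comes from $\Omega^n(X)$.

The image of $V\otimes\cO_{\PP^1}$ in $\mathcal N$ is coherent, torsion-free and globally generated. By the Birkhoff--Grothendieck theorem it is isomorphic to $\bigoplus_j\cO_{\PP^1}(a_j)$ with all $a_j\geq0$. The global sections $\varepsilon^{a_j}$ of the summands form a basis on the chart $\varepsilon=1$.
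\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $\Lambda$ be the intersection of the hyperplanes $\{\rho_i=0\}$ which contain $u$. Then $\C[\delta]$ is an $S_\Lambda$-algebra. Choose $\gamma\in\Lambda^\circ\cap\Q^m$ with $|\rho_i(\gamma)|<1$ for all $i$. The coefficient $e_i$ of $E(\gamma)$ is $0$ or $-1$, and it is $0$ if $\rho_i(u)=0$. So, for admissible $\delta_0$, we have $\rho_i(u)-k\delta_0\neq0$ for all integers $k>e_i$.

By Theorem \ref{thm:free}, the module $H^n(K_{E(\gamma)}\otimes_S\C[\delta])$ is free of finite rank. By Corollary \ref{cor:compare}, its map to $N$ becomes an isomorphism after localizing at any admissible $\delta_0$. Choose a finite dimensional $V\subset\Omega^n(X)$ which maps onto $Q_u^{\rm iso}$, and whose $\C[\delta]$-span in $N$ contains the image of this map. Let $b_1,\dots,b_r\in\Omega^n(X)$ be given by Lemma \ref{lem:line}, and let $\mathcal B$ be their span. At an admissible $\delta_0$, the localization of $N$ is free and generated by $V$, so it has basis $b_1,\dots,b_r$. Hence $\mathcal B\to H^n(u,\delta_0)$ is an isomorphism.

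To see that $\mathcal B$ maps onto $Q_u^{\rm iso}$, it suffices to show that $N\to N/\delta N=Q_u\to Q_u^{\rm iso}$ factors through $\bar N$. Let $x$ be an isolated critical point. Define $N'$ in the same way as $N$, but with germs of regular forms at $x$. Then $N'/\delta N'=(Q_u)_x$. The Koszul complex $(\Omega^\bullet_{X,x},\omega_u\wedge)$ is exact in degree $n-1$, so $\delta$ is injective on $N'$. A torsion element of $N'$ is thus killed by a polynomial with nonzero constant term, and it lies in $\delta N'$. This proves the first statement of the theorem.

Now let $\chi>0$. Corollary \ref{cor:count} gives (a)$\Leftrightarrow$(b). Assume (b), and choose a generic $\alpha\in\Q^m$ with $|\rho_i(\alpha)|<1$ for all $i$. Every $H\in\cE_\alpha$ has the form $\{\rho_i=k\}$ with $k\geq0$, and $\rho_i(u)\neq0$ by Corollary \ref{cor:count}. So $\C_{(u,\delta)}$ is a $B_\alpha$-algebra for $\delta=0$ and for every admissible $\delta$. It follows that $\dim\mathcal B=\chi$. Then $\mathcal B\to Q_u=Q_u^{\rm iso}$ is an isomorphism, which proves (c). Given any representatives of a basis of $Q_u$, their polynomial from Corollary \ref{cor:det} satisfies $\Delta(u,0)\neq0$. So $\Delta(u,\delta)$ has finitely many zeros, which proves (d).

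Each of (c) and (d) implies (e). If (e) holds, then $\chi\leq\dim Q_u<\infty$ by Lemma \ref{lem:torsionfree}, and Lemma \ref{lem:span} gives (b).
\end{proof}

\begin{remark}
Infinitely many $\delta$ must be excluded in (c), whichever representatives are used. Indeed, by Corollary \ref{cor:count} and \eqref{eq:periodic}, the line $\C u$ crosses infinitely many parallel members of $\cE_\alpha$, and Proposition \ref{prop:optimal} applies.
\end{remark}

\subsection{Hypersurface complements}

Let $X$ be as in \eqref{eq:complement}, with $\chi>0$. For a small $\eta>0$, depending on the $f_i$, put
\[
U=\{(s,\nu)\in\R^{\ell+n}\ :\ -\eta<s_i<0\ \text{ for all } i,\quad 1/4<\nu_1<3/4\}.
\]

\begin{lemma}\label{lem:top}
If $\alpha\in U\cap\Q^m$ is generic, then $H^n(\bar X,\cO_{\bar X}(E(\alpha)))=0$. Hence $F_\alpha$ is generated in weights at most $n-1$.
\end{lemma}

\begin{proof}
The Serre dual of this space is $H^0(\bar X,\Omega^n_{E(-\alpha)})$. Let $g\,\dd x_1\wedge\cdots\wedge\dd x_n$ be an element of it, and write $\alpha=(s,\nu)$. Since $\lfloor-\rho_i(\alpha)\rfloor<-\rho_i(\alpha)$ for all $i$, a computation in local coordinates on $\bar X$ shows that $|g|^2h$ is integrable on $\C^n$, where
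\[
h=|z^\alpha|^{-2}=\prod_i|f_i|^{2s_i}\prod_j|x_j|^{-2\nu_j}.
\]
By Fubini's theorem, $|g|^2h$ is integrable in $x_1\in\C$ for almost all $x_2,\dots,x_n$. For small $\eta$, the function $x_1\mapsto h$ is bounded below by a positive constant on each bounded set, and by a positive multiple of $|x_1|^{-2}$ near infinity. The first bound forces the rational function $g$ to be a polynomial in $x_1$. The second forces this polynomial to vanish.
\end{proof}

For $n=2$ only the weights zero and one remain. We will get rid of the generators of weight one by moving $\alpha$ across resonance hyperplanes. The next lemma describes one crossing.

\begin{lemma}\label{lem:crossing}
Let $n=2$, and let $H$, $\alpha_0$, $\alpha'$ be as in Lemma \ref{lem:wall}, with $\alpha'\in U$. Put $k=\mu_{\alpha'}(H)$. There are constant forms $\phi_1,\dots,\phi_k\in\Omega^2(X)$ such that
\[
F_{\alpha_0}=F_{\alpha'}+\sum_{j=1}^kS\phi_j\qquad\text{and}\qquad\lambda_H\phi_j\in F_{\alpha'}+\sum_{l<j}S\phi_l\quad\text{for all }j.
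\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_H$, $E=E(\alpha_0)$ and $T=F_{\alpha_0}/F_{\alpha'}$. The divisor $Z=E-E(\alpha')$ is reduced, and $\rho_i-e_i\delta$ is a nonzero scalar multiple of $\lambda$ for each component $D_i$ of $Z$. The module $T$ is the second hypercohomology of $\Omega^\bullet_E|_Z\otimes S$. There is an exact sequence of complexes
\[
0\longrightarrow\Omega^\bullet_E|_Z\otimes S\longrightarrow\bigoplus_{D_i\subset Z}\Omega^\bullet_E|_{D_i}\otimes S\longrightarrow\bigoplus_{x}\Omega^\bullet_E|_x\otimes S\longrightarrow0,
\]
where $x$ runs over the nodes of $Z$. By Lemma \ref{lem:step}, $\lambda$ annihilates the hypercohomology of the middle term. Each summand on the right is the Koszul complex of two nonzero scalar multiples of $\lambda$, so the same holds for it. Therefore $\lambda^2T=0$.

The space $H^2(\bar X,\cO_{\bar X}(E))$ is a quotient of $H^2(\bar X,\cO_{\bar X}(E(\alpha')))=0$. Thus $F_{\alpha'}$ and $F_{\alpha_0}$ are free of the same rank, and both are generated in weights zero and one. Split off trivial summands from $F_{\alpha'}\to F_{\alpha_0}$ to get a minimal graded resolution $0\to F'\to F''\to T\to0$. By minimality, a generator of $F'$ of weight zero would map to zero. So $F'$ is generated in weight one, and it maps into the span of the weight zero generators of $F''$. As the ranks agree, $F''$ is generated in weight zero.

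Hence $T$ is presented by a square matrix of linear forms. Its determinant is a scalar multiple of a power of $\lambda$, and its size is $k$ by Lemma \ref{lem:wall}. Choose linear coordinates $\lambda,y_1,\dots,y_m$ on $\C^{m+1}$. The coefficient matrix of $\lambda$ is invertible, so we may take the presentation matrix to be $\lambda\cdot{\rm id}-\sum_ry_rC_r$ with $C_r\in\C^{k\times k}$. Then $T\simeq\C[y_1,\dots,y_m]^k$, with $\lambda$ acting as $\sum_ry_rC_r$. The relation $\lambda^2T=0$ gives $C_rC_{r'}+C_{r'}C_r=0$ for all $r,r'$, including $r=r'$. So the $C_r$ generate a nilpotent algebra, and they are strictly triangular in a common basis of $\C^k$. This basis lifts to elements $\phi_1,\dots,\phi_k$ of weight zero in $F_{\alpha_0}$, which have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
Take a generic $\alpha\in U\cap\Q^m$. Lemma \ref{lem:top} gives the degree bound. For $g\in\cO(X)\otimes S$, the following relation holds in $M$:
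\[
\nu_j\,g\,\frac{\dd x}{x}=\Big(-\delta\,x_j\frac{\partial g}{\partial x_j}+\sum_{i=1}^\ell s_i\,g\,\frac{x_j}{f_i}\frac{\partial f_i}{\partial x_j}\Big)\frac{\dd x}{x},\qquad\text{where }\ \frac{\dd x}{x}=\frac{\dd x_1}{x_1}\wedge\cdots\wedge\frac{\dd x_n}{x_n}.
\]
It preserves the total degree and lowers the degree in $\nu$, so it eliminates $\nu$ from the $\beta_j$. This proves the first statement, and also the second one for $n=1$.

Let $n=2$, and let $a\in\Z^m$ be the unit vector with $z^a=x_2$. The set $U$ is invariant under translation by $\R a$. The flats of codimension at least two form a locally finite family which is invariant under translation by $a$. Their real points therefore project to a locally finite family of proper affine subspaces of $\R^m/\R a$. So we may choose $\alpha$ such that the line $\alpha+\R a$ misses all these flats.

Since $x_2$ is not constant, some $\rho_i(a)$ is nonzero. The ray $\alpha+\R_{>0}a$ thus meets the resonance hyperplanes in an infinite sequence of rational points $\alpha_1,\alpha_2,\dots$, each on exactly one hyperplane. The divisor $E(\cdot)$ is constant between consecutive points, and the corresponding module is contained in both $F_{\alpha_j}$ and $F_{\alpha_{j+1}}$. By Lemma \ref{lem:crossing}, the module
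\[
G_\infty=\sum_{j\geq1}F_{\alpha_j}\ \subset\ M
\]
is the union of an increasing chain of graded submodules which starts at $F_\alpha$. Each step of the chain has the form
\begin{equation}\label{eq:chain}
G\subset G+S\phi,\qquad\text{with }\phi\in\Omega^2(X)\text{ and }\lambda_H\phi\in G\text{ for some }H\in\cE .
\end{equation}

Let $B=S[\lambda_H^{-1}:H\in\cE]$ and $M_B=M\otimes_SB$. Both are graded, and $M\subset M_B$. We say that a $B$-basis $b_1,\dots,b_r,v_{r+1},\dots,v_\chi$ of $M_B$ is \emph{adapted} to a graded submodule $G\subset M$ if the $b_i$ lie in $G$ and have weight zero, the $v_j$ lie in $G$ and have weight one, and
\[
G\subset W\oplus\bigoplus_{j>r}Sv_j,\qquad\text{where }\ W=\bigoplus_{i\leq r}Bb_i .
\]
In that case, the elements of $G$ of weight zero lie in $W$, and those of weight one lie in $W\oplus\bigoplus_j\C v_j$. By \eqref{eq:free}, the basis $\beta$ is adapted to $F_\alpha$.

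Suppose we have a basis adapted to $G$, and consider a step \eqref{eq:chain}. We can write $\lambda_H\phi=w+\sum_jt_jv_j$ with $w\in W$ and $t_j\in\C$. If all $t_j$ vanish, then $\phi\in W$, and the same basis is adapted to $G+S\phi$. Otherwise, say $t_{r+1}\neq0$, and replace $v_{r+1}$ by $b_{r+1}=\phi$. Since $\lambda_H$ is a unit in $B$, this is again a basis, and it is adapted to $G+S\phi$. The number $r$ can increase only finitely often, so we arrive at a basis adapted to $G_\infty$.

It remains to show that $r=\chi$ for this basis. The operator $\tau=\sigma^{-a}$ acts semilinearly on $M_B$, because $\cE$ is $\Z^m$-invariant. By \eqref{eq:shift}, it maps $G_\infty$ into itself. Therefore
\[
\tau b_i\in W,\qquad\tau v_j\in W\oplus\bigoplus_{l>r}\C v_l .
\]
Now regard $K=\C(u)$ as a $B$-algebra with $\delta=0$. On the $\chi$-dimensional space $M\otimes_SK$, the operator $\tau$ induces multiplication by $x_2^{-1}$. Its matrix in our basis is block triangular, and the block belonging to the $v_j$ has complex entries. If $r<\chi$, it has an eigenvalue $c\in\C$. However, $M\otimes_SK$ is a localization of $M/\delta M$, the module of sections of a line bundle on the integral scheme $\mathfrak X$ from Lemma \ref{lem:torsionfree}. The function $x_2^{-1}-c$ is nonzero on $\mathfrak X$, since $\mathfrak X$ maps onto $X$. It therefore acts injectively, which is a contradiction.

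So $b_1,\dots,b_\chi$ is a $B$-basis of $M_B$. Specializing it proves the theorem.
\end{proof}

\begin{remark}
The exchange step needs the coefficients $t_j$ to be numbers. This is guaranteed because each crossing adds only generators of weight zero. For $n\geq3$, crossings may add generators of positive weight, and the argument does not apply.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}[The beta integral]
Let $n=\ell=1$ and $f=1-x$, so that $\chi=1$. The residues at $0,1,\infty$ are $\nu,\,-s,\,s-\nu$. For $\alpha=(s,\nu)=(2/3,1/3)$, the divisor $E(\alpha)$ is minus the point $1$, and $\beta=\dd x/x$. By Theorem \ref{thm:universal}, $\beta$ fails to be a basis of $H^1(X,\omega_u)$ exactly when
\[
\nu\in\Z_{>0},\qquad s\in\Z_{\leq0},\qquad\text{or}\qquad s-\nu\in\Z_{>0}.
\]
Now take $b=(1+x)\,\dd x/x^2$, as in \cite[Example 4.8]{MT}. Applying $\nabla$ to $(1-x)/x$ gives the relation
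\[
(\nu-\delta)\,b=(2\nu-s-\delta)\,\beta
\]
in $M$. So the polynomial of Corollary \ref{cor:det} is $\Delta=2\nu-s-\delta$. At $u=(-1/2,1/4)$ it equals $1-\delta$, which explains why $b$ is a basis of $Q_u$ but not of $H^1(X,\omega_u)$. The form $4\beta$ has the same class as $b$ in $Q_u$. It is a representative as in Theorem \ref{thm:fixed}(c), and it is a basis of $H^1(X,\omega_u/\delta)$ precisely for the admissible $\delta$.
\end{example}

\begin{example}[An inscribed conic]
Let $n=2$, $\ell=1$ and
\[
f=1+x_1^2+x_2^2-2x_1-2x_2-2x_1x_2 .
\]
This smooth conic is tangent to the three coordinate lines of $\PP^2$, and $\chi=1$. We obtain $\bar X$ by blowing up twice at each point of tangency. With $\nu_0=2s-\nu_1-\nu_2$ and $j=0,1,2$, the ten boundary components are as follows.
\[
\begin{array}{c|cccc}
D_i&\text{line}&\text{conic}&\text{first exceptional curve}&\text{second exceptional curve}\\\hline
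\rho_i&\nu_j&-s&\nu_j-s&2(\nu_j-s)\\
\chi(D_i^\circ)&-1&-1&1&-1
\end{array}
\]
For $\alpha=(3/10,1/5,1/5)$, the divisor $E(\alpha)$ has coefficient $0$ on the lines and $-1$ on the other components. The form $\dd x/x$ is a section of $\Omega^2_{E(\alpha)}$, so it generates $F_\alpha$. It fails to be a basis of $H^2(X,\omega_u)$ exactly when $s\in\Z_{\leq0}$ or, for some $j$,
\[
\nu_j\in\Z_{>0}\qquad\text{or}\qquad\nu_j-s\in\tfrac12+\Z_{\geq0}.
\]
The hyperplanes $\nu_j-s\in\Z$ are resonant but not essential, because the two exceptional curves cancel in \eqref{eq:mu}. They do not cancel in Theorem \ref{thm:fixed}(a), where they have $c_i=1$ and $c_i=2$. Thus $\dim Q_u=1$ if and only if $s\prod_j\nu_j(\nu_j-s)\neq0$. This agrees with the formula for the critical point,
\[
x_j=\frac{\nu_j(\nu_j-s)}{\nu_0(\nu_0-s)},\qquad j=1,2.
\]
\end{example}

\end{document}
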